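\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{Def}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\RR}{{\mathbb R}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\cB}{\mathcal B}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\epsilon}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\dist}{dist}

\title{Embedding measures for arbitrary M\"untz spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For every increasing sequence $\Lambda=(\lambda_n)$ of positive numbers with $\sum 1/\lambda_n<\infty$, and all $1\le p,q<\infty$, we characterize the measures $\mu$ for which the M\"untz space $M^p_\Lambda$ embeds boundedly, or compactly, into $L^q(\mu)$. The criterion is explicit and requires no lacunarity or regularity of $\Lambda$. It follows that all sublinear measures are embedding if and only if $\Lambda$ is quasilacunary. For $\lambda_n=n^2$ and $p=q$, the criterion reads $\mu([1-\eps,1-\eps+\eps^2])=O(\eps^2)$.
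\end{abstract}
\maketitle

\section{Introduction}

By M\"untz's theorem, the monomials $x^{\lambda_n}$, where $0<\lambda_1<\lambda_2<\cdots$, fail to span $L^p([0,1])$ exactly when $\sum 1/\lambda_n<\infty$. Their closed span is then the \emph{M\"untz space} $M^p_\Lambda$. Accounts of these spaces can be found in \cite{be95} and \cite{gl05}.

Our point of departure is the paper of Chalendar, Fricain and Timotin \cite{cft11}, who asked which measures $\mu$ satisfy $M^1_\Lambda\subset L^1(\mu)$. Their main result \cite[Theorem~5.5]{cft11} is that, for quasilacunary $\Lambda$, it suffices that $\mu$ be \emph{sublinear}, that is, $\mu([1-\eps,1])=O(\eps)$. Sublinearity is also necessary when the ratios $\lambda_{n+1}/\lambda_n$ are bounded. For lacunary sequences this was extended to $p=2$ by Noor and Timotin \cite{nt13}, and to all $p$ by Gaillard and Lef\`evre \cite{gl18}, who also studied the condition obtained by testing on monomials. Latocca and Munnier \cite{lm24} treated the embeddings $M^p_\Lambda\subset L^q(\mu)$ for quasilacunary sequences with bounded ratios; see also \cite{lm25}. All the characterizations known to us assume quasilacunarity. For $\lambda_n=n^2$, the necessary condition in \cite{cft11} is sublinearity, while the sufficient one is $\int e^{C/(1-x)}\,d\mu(x)<\infty$.

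In this paper the problem is solved for every $\Lambda$ and all $1\le p,q<\infty$. We attach to $\Lambda$ an explicit family of sets, called cells, each carrying an explicit weight. Theorem~\ref{th:main} says that the embedding is bounded if and only if the $L^q(\mu)$ norms of these weights form a sequence in $\ell^\rho$, where $1/\rho=\max(1/q-1/p,0)$. When $p=q$ and the ratios $\lambda_{n+1}/\lambda_n$ are bounded, the answer is a condition of Carleson type: in the variable $t=\log(1/x)$, the interval of length $1/\xi$ starting at $1/\xi+\sum_n 2\lambda_n/(\lambda_n^2+\xi^2)$ must have measure $O(1/\xi)$.

The proof rests on the Blaschke product with zeros $\lambda_n$, whose connection with M\"untz spaces is classical (see \cite{fl19}). Our test functions are variants of the contour integrals of Newman \cite{ne76}. The function $H_z$ of Section~3 is borrowed from the theory of mean periodic functions \cite{ka59}, and the use of random signs for $q<p$ follows Luecking \cite{lu93}. The main work is to obtain stationary phase and saddle point estimates that are uniform in $\Lambda$.

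The paper is arranged as follows. Section~2 contains the definitions needed to read the main theorem. Section~3 collects estimates for oscillatory integrals, from which Section~4 derives an inequality of Plancherel--P\'olya type. Section~5 deals with the large gaps of $\Lambda$, where that inequality is not sharp. The main theorem is proved in Section~6, and compactness is treated in Section~7. The last two sections specialize the criterion to quasilacunary and lacunary sequences, and to sequences with bounded ratios such as $n^2$.

\section{Embedding measures and cells}

We fix an increasing sequence $\Lambda=(\lambda_n)_{n\ge1}$ of positive numbers with $\sum 1/\lambda_n<\infty$, and $1\le p,q<\infty$. Unless otherwise stated, the constants $c,C>0$ and those implied by $\lesssim$ and $\asymp$ are absolute.

\begin{Def}
A finite positive Borel measure $\mu$ on $[0,1]$ is \emph{$(p,q)$-embedding} if $\|f\|_{L^q(\mu)}/\|f\|_{L^p([0,1])}$ is bounded as $f$ ranges over the nonzero linear combinations of the $x^{\lambda_n}$. When $q=p$ we say \emph{$p$-embedding}.
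\end{Def}

Testing on monomials forces $\mu(\{1\})=0$, and a mass at $0$ plays no role. We therefore assume that $\mu$ is carried by $(0,1)$. Two known inequalities will be used.

\begin{lemma}[{\cite[p.~185, E.8.a]{be95}, \cite[Lemma 2.3]{cft11}}]\label{le:BE}
There is a constant $C_\Lambda$ such that $\sup_{[0,1/2]}|f|\le C_\Lambda\int_{1/2}^1|f|$ for every linear combination $f$ of the $x^{\lambda_n}$.
\end{lemma}

\begin{lemma}[Newman \cite{ne76}]\label{le:newman}
If $g(t)=\sum_{n<k}c_ne^{-\lambda_nt}$, then
\[
\sup_{t\ge0}|g'(t)|\le 11\Big(\sum_{n<k}\lambda_n\Big)\sup_{t\ge0}|g(t)|.
\]
\end{lemma}

Lemma~\ref{le:BE}, applied to the exponents $\lambda_n-\lambda_1/2$, shows that the norms of $L^p(dx)$ and $L^p(dx/x)$ are equivalent on the span of the $x^{\lambda_n}$, with constants depending on $\Lambda$. We may thus work in the variable $t=\log(1/x)$. Let $\|\cdot\|_p$ be the norm of $L^p(0,\infty)$, let $E_\Lambda$ be the span of the functions $e^{-\lambda_nt}$, and let $E^p_\Lambda$ be its closure. For a positive Borel measure $\nu$ on $(0,\infty)$ put
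\[
\|\iota_\nu\|=\sup\{\|f\|_{L^q(\nu)}: f\in E_\Lambda,\ \|f\|_p\le1\}.
\]
Whenever $\mu$ is given, $\nu$ denotes its image under $x\mapsto\log(1/x)$. Then $\mu$ is $(p,q)$-embedding if and only if $\|\iota_\nu\|<\infty$.

Define the even function $\tau$ and, for $\xi>0$, the functions $T$ and $N$ by
\begin{gather*}
\tau(\xi)=\sum_n\frac{2\lambda_n}{\lambda_n^2+\xi^2},\qquad T(\xi)=\tau(\xi)+\frac1\xi,\\
N(\xi)=-\xi^2T'(\xi)=1+\sum_n\frac{4\lambda_n\xi^3}{(\lambda_n^2+\xi^2)^2}.
\end{gather*}
Term by term, one sees that
\begin{equation}\label{eq:N}
\xi N(\xi)\text{ increases and }\xi^{-3}N(\xi)\text{ decreases},
\end{equation}
and that the same holds for $N-1$. In particular $T(\xi)-T(2\xi)\asymp N(\xi)/\xi$.

The function $T$ is a decreasing bijection of $(0,\infty)$. Let $\Omega$ be its inverse and let $\ell=1/\Omega$. Then $\ell'=1/N(\Omega)\in(0,1]$ and $\ell(0+)=0$. Hence the relations
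\[
s_0=1,\qquad s_{i+1}=s_i+\ell(s_i),\qquad I_i=[s_i,s_{i+1})\qquad(i\in\ZZ)
\]
define a partition of $(0,\infty)$, and $|I_i|\le\ell\le2|I_i|$ on $\overline{I_i}$.

Next we locate the gaps of $\Lambda$. For $k\ge1$ put
\[
a_k=\sum_{n<k}\lambda_n,\qquad b_k=\Big(\sum_{n\ge k}\lambda_n^{-3}\Big)^{-1/3},\qquad t_k=\sum_{n\ge k}\frac2{\lambda_n}.
\]
Splitting the sum defining $\tau$ at $k$ gives
\begin{equation}\label{eq:tau}
-2\xi^2/b_k^3\le\tau(\xi)-t_k\le 2a_k/\xi^2 .
\end{equation}
We call $k$ a \emph{gap} if $b_k>4a_k$; thus $1$ is always a gap. For a gap $k$ let
\[
G_k=\{t>0: 2a_k<\Omega(t)<b_k/2\},
\]
and let $G$ be the union of these open intervals. If $k<k'$ are gaps, then
\begin{equation}\label{eq:sep}
4a_k<b_k\le\lambda_k\le a_{k'}<b_{k'}/4,
\end{equation}
so the $G_k$ have disjoint closures. For a gap $k\ge2$, the right endpoint of $G_k$ is $t_k^*=T(2a_k)$. By \eqref{eq:tau},
\begin{equation}\label{eq:ends}
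\inf G_k\ge t_k+\frac1{b_k},\qquad \frac3{8a_k}\le t_k^*-t_k\le\frac1{a_k},
\end{equation}
the first inequality being valid for $k=1$ as well.

For any $k$ and any $t>t_k$, let $\zeta=\zeta_k(t)$ be the unique solution in $(0,\lambda_k)$ of
\begin{equation}\label{eq:zeta}
\sum_{n\ge k}\frac{2\lambda_n}{\lambda_n^2-\zeta^2}=t,\quad\text{that is,}\quad
\sum_{n\ge k}\frac{2\zeta^2}{\lambda_n(\lambda_n^2-\zeta^2)}=t-t_k .
\end{equation}
If $\zeta\le b_k/2$, the last sum is at most $2/(3b_k)$. Therefore
\begin{equation}\label{eq:zetab}
\zeta_k(t)>b_k/2\quad\text{for } t\ge t_k+1/b_k .
\end{equation}
With $\zeta=\zeta_k(t)$, set
\begin{align*}
V_k(t)&=\Big(\sum_{n\ge k}\frac{4\lambda_n\zeta^3}{(\lambda_n^2-\zeta^2)^2}\Big)^{-1/2}e^{-\zeta t}\prod_{n\ge k}\frac{\lambda_n+\zeta}{\lambda_n-\zeta},\\
W_k(t)&=\zeta^{1/p}(\zeta/b_k)^{3/2-3/p}\,V_k(t).
\end{align*}

\begin{Def}\label{de:cells}
The \emph{cells} $S$, with their \emph{weights} $w_S$, are the nonempty sets of the following three kinds:
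\begin{enumerate}
\item $S=I_i\setminus G$, where $i\in\ZZ$, with $w_S=|I_i|^{-1/p}$;
\item $S=G_k$, where $k\ge2$ is a gap, with $w_S=a_k^{1/p}$;
\item $S=\{t\in G_k:2^j\le\zeta_k(t)<2^{j+1}\}$, where $k$ is a gap and $j\in\ZZ$, with $w_S=W_k$.
\end{enumerate}
For a measure $\nu$ we write $\nu_S=\big(\int_Sw_S^q\,d\nu\big)^{1/q}$.
\end{Def}

Every point of $(0,\infty)$ lies in one or two cells. Each cell is at positive distance from $0$, and only finitely many cells meet a given half-line $[\eps,\infty)$.

We shall often \emph{rescale}, replacing $\Lambda$ by $\Lambda/\xi$ and $t$ by $\xi t$. This divides $\Omega,a_k,b_k,\zeta_k$ and $W_k^p$ by $\xi$, and it preserves the corresponding values of $N$ and $V_k$. Finally, we write $\Delta(u)=\min(u,1/u)$ for $u>0$.

\section{Some oscillatory integrals}

In this section $\Lambda$ may also be finite. From now on $N$, written without an argument, stands for $N(1)$. Let
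\[
B(w)=\prod_n\frac{\lambda_n-w}{\lambda_n+w},\qquad \cB m(s)=\frac1{2\pi}\int_\RR m(y)B(iy)e^{iys}\,dy .
\]
We have $B(iy)=e^{-i\theta(y)}$ with $\theta'=\tau$, so the phase in $\cB m(s)$ has derivative $s-\tau(y)$. The inequality $(1-u)/(1+u)\le e^{-2u}$, with $u=2\lambda_n\Re w/(\lambda_n^2+|w|^2)$, gives
\begin{equation}\label{eq:B}
|B(w)|\le e^{-\tau(|w|)\Re w}\qquad(\Re w\ge0).
\end{equation}

\begin{lemma}\label{le:osc}
(i) If $J$ is an interval contained in $\{r\le|y|\le4r\}$ and $m\in C^1(J)$, then for all real $s$
\[
|\cB(m\one_J)(s)|\lesssim rN(r)^{-1/2}\sup_J(|m|+r|m'|).
\]

(ii) Let $m$ be smooth, zero near $0$, and integrable together with its derivatives. Suppose that $|s-\tau(y)|\ge D>0$ and $|s-\tau(y)|\gtrsim|y\tau'(y)|$ on the support of $m$. Then for every $j\ge1$
\[
|\cB m(s)|\le C_jD^{-j}\sum_{l=0}^j\int|y|^{l-j}|m^{(l)}(y)|\,dy .
\]
\end{lemma}

\begin{proof}
Part (i) is trivial if $N(r)\le2$. Otherwise $|\tau'(y)|=(N(|y|)-1)/y^2\gtrsim N(r)/r^2$ on $J$. We apply van der Corput's lemma \cite[Chapter VIII, \S1.2]{st93}: if $\phi$ is real and $|\phi''|\ge A$ on $J$, then $|\int_Jme^{i\phi}|\lesssim A^{-1/2}(\sup_J|m|+\int_J|m'|)$.

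For (ii), note that the $l$-th derivative of $(1+y^2)^{-1}$ is bounded by $C_l|y|^{2-l}(1+y^2)^{-2}$ for $l\ge1$. Scaling and summing, we get $|y^l\tau^{(l)}(y)|\le C_l|y\tau'(y)|$. Hence the $l$-th derivative of $1/(s-\tau)$ is at most $C_lD^{-1}|y|^{-l}$ on the support of $m$, and $j$ integrations by parts finish the proof.
\end{proof}

Since $\tau(y/2)-\tau(y)\ge\frac38|y\tau'(y)|$, we have for every $L>0$
\begin{equation}\label{eq:nonstat}
s-\tau(y)\gtrsim|y\tau'(y)|+\big(s-T(L)\big)+\frac{N(L)}L\quad\text{if } s\ge T(L),\ |y|\ge2L .
\end{equation}
We fix a smooth even function $\eta$ equal to $0$ on $[-2,2]$ and to $1$ outside $[-3,3]$. Put
\[
Q(w)=\frac{w^{10}}{(1+w)^{20}},\qquad \beta(s)=\frac1{2\pi i}\int_{i\RR}B(w)Q(w)e^{ws}\,dw .
\]
All contours are oriented upwards. Clearly $|\beta|,|\beta'|\lesssim1$. By the Paley--Wiener theorem, $\beta$ vanishes on $(-\infty,0]$ and has Laplace transform $BQ$. For $\Re z\ge1$ let
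\[
H_z(s)=\int_0^\infty e^{-zu}\beta(s+u)\,du=\frac1{2\pi i}\int_{i\RR}\frac{B(w)Q(w)e^{ws}}{z-w}\,dw .
\]

\begin{lemma}\label{le:beta}
Let $s>0$ and $L=\Omega(s)$. Then $|\beta(s)|\lesssim N^{-1/2}\Delta(L)^8$. If moreover $\Re z\ge1$ and $|z|\le L/4$, then
\begin{equation}\label{eq:H}
|H_z(s)-B(z)Q(z)e^{zs}|\lesssim N^{-1/2}L^{-8}.
\end{equation}
\end{lemma}

\begin{proof}
Suppose first that $L\ge1$. Replace the segment $[-iL/2,iL/2]$ by the half circle $w=\frac L2e^{i\phi}$, $|\phi|\le\pi/2$. On it, \eqref{eq:B} gives
\[
|B(w)e^{ws}|\le e^{-(T(L/2)-T(L)-2/L)\Re w}\le e^{1-cN(L)\cos\phi},
\]
so the half circle contributes $O(L^{-9}/N(L))$ to $\beta(s)$. By Lemma~\ref{le:osc}(i), the two vertical half-lines contribute $O(\sum_r r^{-9}N(r)^{-1/2})$, where $r$ runs over $L/2,L,2L,\dots$. Since $N(r)\gtrsim N/r$ for $r\ge1/2$, the total is $O(N^{-1/2}L^{-8})$.

The same deformation proves \eqref{eq:H}. Indeed, the pole at $w=z$ produces the term $B(z)Q(z)e^{zs}$. On the new contour $|z-w|\ge|w|/2\ge1$, so the factor $1/(z-w)$ does not affect the estimates.

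Suppose now that $L<1$, and split $Q(iy)$ into its products with $1-\eta(y/L)$ and $\eta(y/L)$. By Lemma~\ref{le:osc}(i), the first part contributes $O(\sum r^{11}N(r)^{-1/2})$, the sum being over dyadic $r\le3L$. By \eqref{eq:nonstat} and Lemma~\ref{le:osc}(ii) with $j=10$, the second contributes $O((L/N(L))^{10})$. As $N(r)\gtrsim r^3N$ for $r\le3$, both are $O(N^{-1/2}L^8)$.
\end{proof}

The substitution $s=T(\xi)$ and \eqref{eq:N} show that
\begin{equation}\label{eq:intDelta}
\int_0^\infty\Delta(\Omega(s))^8ds\lesssim N,\qquad \int_0^{T(L)}\Delta(\Omega(s))^8ds\lesssim NL^{-6}\quad(L\ge1).
\end{equation}

The function $\beta$ annihilates $E_\Lambda$ and will give the upper estimates. For the lower estimates we use
\[
\Psi(z)=\frac{z^2}{(1+z)^2},\qquad\alpha(s)=\frac1{2\pi i}\int_{i\RR}\frac{\Psi'(z)e^{-zs}}{B(z)}\,dz .
\]
Since $1/B(z)=B(-z)$, we have $\alpha=\cB m$ with $m(y)=\Psi'(-iy)$.

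\begin{lemma}\label{le:alpha}
The restriction of $\alpha$ to $(0,\infty)$ belongs to $E^p_\Lambda$, and
\[
|\alpha(s)|\lesssim N^{-1/2}\big(1+|s-T(1)|/N\big)^{-9/8}\qquad(s\in\RR).
\]
\end{lemma}

\begin{proof}
Put $D_r=\max(r^{1/2},r^{-3/2})(N(r)/N)^{1/2}$. By \eqref{eq:N},
\[
1\le D_r\le\Delta(r)^{-2},\qquad ND_r\ge N(r)/r .
\]
By the Cauchy--Schwarz inequality,
\[
|\tau(r)-\tau(1)|=|r^2-1|\sum_n\frac{2\lambda_n}{(\lambda_n^2+r^2)(\lambda_n^2+1)}\le ND_r .
\]
Recall that $\Psi'(z)=2z/(1+z)^3$. A smooth partition of unity gives $m=\sum_{r\in2^\ZZ}m_r$, where $m_r$ is supported in $\{r\le|y|\le4r\}$ and $|m_r^{(l)}|\lesssim r^{-l}\min(r,r^{-2})$ for $l\le2$. Lemma~\ref{le:osc}(i) yields
\[
|\cB m_r(s)|\lesssim\min(r^2,r^{-1})N(r)^{-1/2}=N^{-1/2}\Delta(r)^{1/2}D_r^{-1}.
\]
Let $d=|s-\tau(1)|$. If $d\ge CND_r$ with $C$ large, then Lemma~\ref{le:osc}(ii) applies with $D=d/2$ and $j=2$, and gives
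\[
|\cB m_r(s)|\lesssim\min(r^2,r^{-1})(rd)^{-2}\le\min(r^2,r^{-1})N(r)^{-2}(ND_r/d)^2 .
\]
In all cases, therefore,
\[
|\cB m_r(s)|\lesssim\frac{\Delta(r)^{1/2}}{N^{1/2}D_r}\Big(1+\frac d{ND_r}\Big)^{-9/8}\le\frac{\Delta(r)^{1/4}}{N^{1/2}}\Big(1+\frac dN\Big)^{-9/8}.
\]
Summing over $r$ proves the estimate, since $T(1)-\tau(1)=1\le N$.

If $\Lambda$ is finite, the residue theorem shows that $\alpha$ coincides on $(0,\infty)$ with an element of $E_\Lambda$. In general, the functions built from the finite sections of $\Lambda$ converge pointwise to $\alpha$. The estimate just proved gives them a common majorant in $L^p$, so they also converge in $L^p$.
\end{proof}

\section{A general sufficient condition}

We write $\hat g(y)=\int g(s)e^{-iys}ds$, $g_+=g\one_{(0,\infty)}$ and $g_-=g-g_+$.

\begin{lemma}\label{le:kernel}
For $f\in E_\Lambda$ and $t>0$,
\[
|f(t)|\lesssim\int_0^\infty K(t,s)|f(s)|\,ds,\qquad K(t,s)=\frac{\min(\ell(s),\ell(t))^{1/6}}{(\ell(t)+|t-s|)^{7/6}} .
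\]
\end{lemma}

\begin{proof}
Rescale so that $\Omega(t)=1$. Fix a smooth $\varphi\ge0$ supported in $(0,1)$ with integral $1$, and put $\varphi_R(s)=R\varphi(Rs)$ for $R\ge1$. Define Schwartz functions $\chi$ and $g$ by
\[
\hat\chi(y)=(1-\eta(y))\hat\varphi(y/R),\qquad \hat g(y)=\frac{\eta(y)\hat\varphi(y/R)e^{-iyt}}{B(iy)Q(iy)} .
\]
Then $\varphi_R(\cdot-t)=\chi(\cdot-t)+g*\beta$, so that we may set
\begin{equation}\label{eq:h}
h=\chi(\cdot-t)+g_-*\beta=\varphi_R(\cdot-t)-g_+*\beta .
\end{equation}
The function $g_+*\beta$ is supported in $[0,\infty)$, and its Laplace transform vanishes on $\Lambda$. Hence
\[
\int_0^\infty fh=\int_0^\infty f(s)\varphi_R(s-t)\,ds\longrightarrow f(t)\qquad(R\to\infty).
\]
It is thus enough to prove that $|h(s)|\lesssim K(t,s)$ uniformly in $R$.

We begin with the first expression in \eqref{eq:h}. We have $\overline{g(-u)}=\cB m(t+u)$, where $m$ is supported in $\{|y|\ge2\}$ and $|m^{(l)}(y)|\le C_l|y|^{10-l}$. By \eqref{eq:nonstat} and Lemma~\ref{le:osc}(ii),
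\[
|g(-u)|\lesssim(N+u)^{-12}\qquad(u\ge0).
\]
By \eqref{eq:N}, $|T(L)-T(1)|\le N\Delta(L)^{-2}$ for all $L>0$. Lemma~\ref{le:beta} then gives $|\beta(s)|\lesssim N^4(1+|s-t|)^{-4}$. Since $\chi$ stays in a bounded subset of the Schwartz class, it follows that
\begin{equation}\label{eq:h1}
|h(s)|\lesssim(1+|s-t|)^{-4},\qquad|h'(s)|\lesssim1\qquad(s\in\RR).
\end{equation}
This is enough when $\Omega(s)\le2$.

Let now $L=\Omega(s)>2$, so that $t-s\ge T(1)-T(2)\gtrsim N$, and put $R'=L^{1/2}$. As $s<t$, the second expression in \eqref{eq:h} gives
\[
h*\varphi_{R'}(s)=-(g_+*\varphi_{R'})*\beta(s).
\]
The function $g_+*\varphi_{R'}=g*\varphi_{R'}-g_-*\varphi_{R'}$ is supported in $[0,\infty)$. It is bounded by a constant times $\int|y|^{10}|\hat\varphi(y/R')|\,dy+1\lesssim L^{11/2}$. Using the bound on $h'$, Lemma~\ref{le:beta} and \eqref{eq:intDelta}, we obtain
\[
|h(s)|\lesssim\frac1{R'}+L^{11/2}\int_0^s|\beta|\lesssim N^{1/2}L^{-1/2}.
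\]
The geometric mean of this bound and \eqref{eq:h1}, with weights $1/3$ and $2/3$, gives $|h(s)|\lesssim L^{-1/6}(1+|s-t|)^{-5/2}\le K(t,s)$.
\end{proof}

\begin{theorem}\label{th:PP}
For all $f\in E_\Lambda$,
\[
\Big(\sum_{i\in\ZZ}|I_i|\sup_{I_i}|f|^p\Big)^{1/p}\lesssim\|f\|_p .
\]
In particular, $\mu$ is $p$-embedding whenever $\sup_i\nu(I_i)/|I_i|<\infty$.
\end{theorem}

\begin{proof}
Clearly $\int K(t,s)\,ds\lesssim1$. Since $\ell$ is $1$-Lipschitz, $K(t,s)\asymp K(s,t)$. By Schur's test, the operator with kernel $K$ has norm $O(1)$ on $L^p$. Moreover $K(t',s)\asymp K(t,s)$ for $t,t'\in I_i$. Lemma~\ref{le:kernel} therefore gives $\sup_{I_i}|f|\lesssim\int K(t,s)|f(s)|\,ds$ for every $t\in I_i$, and it remains to take $L^p$ norms in $t$.
\end{proof}

It follows that convergence in $E^p_\Lambda$ implies locally uniform convergence. The elements of $E^p_\Lambda$ are thus continuous on $(0,\infty)$, and by Fatou's lemma they satisfy $\|f\|_{L^q(\nu)}\le\|\iota_\nu\|\,\|f\|_p$.

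\section{Estimates in the gaps}

Consider an index $k$ and a point $t>t_k$ with $\zeta_k(t)>b_k/2$. For the computations of this section we rescale so that $\zeta_k(t)=1$. Then $b_k<2$ and $d_n:=\lambda_n^2-1>0$ for $n\ge k$. Put
\begin{gather*}
\Phi(z)=-tz+\sum_{n\ge k}\log\frac{\lambda_n+z}{\lambda_n-z},\\
\sigma^2=\Phi''(1)=\sum_{n\ge k}\frac{4\lambda_n}{d_n^2},\qquad P=t-t_k=\sum_{n\ge k}\frac2{\lambda_nd_n}.
\end{gather*}
The function $\Phi$ is holomorphic off the real half-lines $|z|\ge\lambda_k$. We have $\Phi'(1)=0$ and $V_k(t)=e^{\Phi(1)}/\sigma$. Furthermore,
\begin{equation}\label{eq:basic}
\begin{gathered}
1/d_n\le\sigma,\qquad \sigma\ge2b_k^{-3/2}>1/2,\qquad P\ge2b_k^{-3}>1/4,\\
\sigma\lesssim P,\qquad -P\le\Phi(1)\le-2P/3 .
\end{gathered}
\end{equation}
The first line is immediate. The identity $\lambda_n^2/d_n=1+1/d_n$ gives $\sigma^2\le2P(1+\sigma)$, whence $\sigma\lesssim P$. The bounds on $\Phi(1)$ follow from
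\[
0\le\log\frac{1+u}{1-u}-2u\le\frac{2u^3}{3(1-u^2)},\qquad u=1/\lambda_n .
\]
We record three consequences in a form that is invariant under rescaling. If $\zeta=\zeta_k(t)>b_k/2$ and $P=\zeta(t-t_k)$, then
\begin{equation}\label{eq:VW}
V_k(t)\gtrsim\frac{e^{-P}}P,\qquad\Big(\frac\zeta{b_k}\Big)^{3/2}V_k(t)\le e^{-2P/3},\qquad W_k(t)\lesssim(t-t_k)^{-1/p}.
\end{equation}

Let $T_k$ and $N_k$ be the functions $T$ and $N$ associated with $(\lambda_n)_{n\ge k}$. If $k$ is a gap and $b_k/4<\xi<\lambda_k$, then $\xi>a_k$, and inspection of the sums shows that
\begin{equation}\label{eq:Nk}
N(\xi)\asymp N_k(\xi)\asymp(\xi/b_k)^3,\qquad 0\le T(\xi)-T_k(\xi)\le2/\xi .
\end{equation}
For $f=\sum c_ne^{-\lambda_nt}\in E_\Lambda$ we write $f_k=\sum_{n\ge k}c_ne^{-\lambda_nt}$.

\begin{lemma}\label{le:upper}
If $k$ is a gap, $\zeta_k(t)>b_k/2$ and $f\in E_\Lambda$, then
\[
|f_k(t)|\lesssim W_k(t)\Big(\int_0^\infty|f(s)|^p\,\Delta\big(\Omega(s)/\zeta_k(t)\big)^8ds\Big)^{1/p}.
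\]
\end{lemma}

\begin{proof}
Rescale as above. Then $a_k<1/2$, $N\asymp b_k^{-3}\le P$ and $W_k(t)\asymp N^{1/2-1/p}V$, where $V=V_k(t)$.

Let $\vartheta=2\pi/5$, and let $\Gamma$ consist of the curve $z(v)=(1+ve^{i\vartheta})^{1/2}$, $v\ge0$, and its conjugate. On $\Gamma$ we have $\Re z\ge1$ and $|\arg z|\le\pi/5$, and $|z|$ increases with $v$. Since $\Phi'(1)=0$,
\[
\frac d{dv}\Phi(z(v))=\sum_{n\ge k}\frac{\lambda_nve^{2i\vartheta}}{d_n(d_n-ve^{i\vartheta})z(v)} .
\]
Here $\arg(d_n-ve^{i\vartheta})\in[\vartheta-\pi,0]$ and $\arg z(v)\in[0,\vartheta/2]$. So every term has its argument in $[3\pi/5,7\pi/5]$, and \eqref{eq:basic} gives
\[
\frac d{dv}\Re\Phi(z(v))\le-c\sum_{n\ge k}\frac{\lambda_nv}{d_n(d_n+v)(1+v)^{1/2}}\le-\frac{c'\sigma^2v}{(1+\sigma v)^{3/2}} .
\]
Thus $\Re\Phi(z(v))\le\Phi(1)+C-c\sqrt{\sigma v}$. On $\Gamma$, the product of the factors of $1/B$ with $n<k$ has modulus at most $e^{4a_k}\le e^2$, and $|1/Q(z)|\lesssim|z|^{10}$. Consequently
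\begin{equation}\label{eq:saddle}
\int_\Gamma\Big|\frac{e^{-zt}}{B(z)Q(z)}\Big|\,|z|^8\,|dz|\lesssim e^{\Phi(1)}\int_0^\infty(1+v)^9e^{-c\sqrt{\sigma v}}\,dv\lesssim V .
\end{equation}

Define
\[
h(s)=\frac1{2\pi i}\int_\Gamma\frac{e^{-zt}H_z(s)}{B(z)Q(z)}\,dz .
\]
Since $B(\lambda_n)=0$, Fubini's theorem gives $\int_0^\infty e^{-\lambda_ns}H_z(s)\,ds=B(z)Q(z)/(\lambda_n-z)$. Therefore
\[
\int_0^\infty e^{-\lambda_ns}h(s)\,ds=\frac1{2\pi i}\int_\Gamma\frac{e^{-zt}}{\lambda_n-z}\,dz,
\]
which equals $e^{-\lambda_nt}$ for $n\ge k$ and $0$ for $n<k$. Hence $f_k(t)=\int_0^\infty fh$. By H\"older's inequality and \eqref{eq:intDelta}, it now suffices to prove that
\begin{equation}\label{eq:htail}
|h(s)|\lesssim VN^{-1/2}\Delta(L)^8,\qquad L=\Omega(s).
\end{equation}

Lemma~\ref{le:beta} gives $|H_z(s)|\lesssim N^{-1/2}\min(1,L)^8$ on $\Gamma$. Together with \eqref{eq:saddle}, this proves \eqref{eq:htail} for $L\le20$. For $L>20$, it shows that the part of $\Gamma$ where $|z|>L/4$ contributes $O(VN^{-1/2}L^{-8})$. On the remaining arc we use \eqref{eq:H}. The error term again contributes $O(VN^{-1/2}L^{-8})$, and we are left with the integral of $e^{-z(t-s)}$ over the arc. The endpoints of the arc have real part at least $L/5$. By \eqref{eq:tau}, $s\le t_k+2/L$, so $t-s\ge P/2$. The integral is therefore at most
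\[
4P^{-1}e^{-LP/10}\lesssim P^{-1}e^{-P}(LP)^{-8}\lesssim VN^{-1/2}L^{-8}
\]
in modulus, where we used \eqref{eq:VW} and $N\lesssim P$.
\end{proof}

To see that this bound is sharp, consider for $\xi>0$ the function
\[
\alpha_{k,\xi}(s)=\frac1{2\pi i\xi}\int_{i\RR}\Psi'(z/\xi)\,e^{-zs}\prod_{n\ge k}\frac{\lambda_n+z}{\lambda_n-z}\,dz .
\]
By Lemma~\ref{le:alpha}, applied to $(\lambda_n/\xi)_{n\ge k}$, it belongs to $E^p_\Lambda$ and
\begin{equation}\label{eq:alphak}
|\alpha_{k,\xi}(s)|\lesssim N_k(\xi)^{-1/2}\big(1+\xi|s-T_k(\xi)|/N_k(\xi)\big)^{-9/8}.
\end{equation}

\begin{lemma}\label{le:lower}
Let $k$ be any index and let $A\ge1$. If $\zeta_k(t)>b_k/2$ and $1/A\le\xi/\zeta_k(t)\le A$, then $\alpha_{k,\xi}(t)\ge c_AV_k(t)$, where $c_A>0$ depends only on $A$.
\end{lemma}

\begin{proof}
All the quantities involved are limits of those associated with the finite sections of $(\lambda_n)_{n\ge k}$. We may therefore suppose that this sequence has a finite number $M$ of terms. We rescale so that $\zeta_k(t)=1$.

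We first describe the path of steepest descent. In the open first quadrant,
\[
\Im\Phi'(z)=\sum_{n\ge k}\frac{2\lambda_n\Im(z^2)}{|\lambda_n^2-z^2|^2}>0 .
\]
Thus, for $y>0$, the function $u\mapsto\Im\Phi(u+iy)$ increases strictly on $[0,\infty)$. It starts from $\Im\Phi(iy)\le-Py<0$ and tends to $M\pi-ty$. For $0<y<M\pi/t$ it has a unique zero $u(y)>0$, which depends smoothly on $y$. For $y=M\pi/t$ it has no zero, so $u(y)\to\infty$ as $y\to M\pi/t$.

For $|z-1|\le c/\sigma$, the first line of \eqref{eq:basic} gives, term by term, $\Phi''(z)=\sigma^2(1+O(\sigma|z-1|))$. Hence
\[
\Phi(z)-\Phi(1)=\tfrac12\sigma^2(z-1)^2\big(1+O(\sigma|z-1|)\big).
\]
Looking at the sign of $\Im\Phi(1\pm y+iy)$, we find that $|u(y)-1|<y$ for $0<y\le c'/\sigma$. For these $y$ we then have $\Phi(1)-\Phi(u(y)+iy)\asymp\sigma^2y^2$.

So the curve $\Gamma_0=\{u(y)+iy\}$ goes from the nondegenerate critical point $1$ to infinity inside the first quadrant. Along it $\Phi$ is real and $\Phi'\ne0$, so $\Phi$ decreases from $\Phi(1)$ to $-\infty$. Parametrize $\Gamma_0$ by $\Phi(z(v))=\Phi(1)-v$. For $0<v\le c$ we have $|z(v)-1|\le1/2$ and $\Im z(v)\asymp\sqrt v/\sigma$.

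The integrand defining $\alpha_{k,\xi}(t)$ is $O(|z|^{-2})$ at infinity in the right half-plane. We move the contour to $\Gamma_0\cup\overline{\Gamma_0}$, crossing no pole, and integrate by parts. As $\Psi(1/\xi)$ is real, this gives
\[
\alpha_{k,\xi}(t)=\frac1\pi\Im\int_{\Gamma_0}e^{\Phi(z)}\,d\Psi(z/\xi)=\frac{e^{\Phi(1)}}\pi\int_0^\infty e^{-v}\,\Im\Psi(z(v)/\xi)\,dv .
\]
Now $\Im\Psi(z)=2(\Re z+|z|^2)\Im z/|1+z|^4$. The last integrand is therefore positive, and it is at least $c_A\sqrt v/\sigma$ for $v\le c$. The lemma follows.
\end{proof}

\section{Arbitrary sequences}

We still need test functions outside the gaps. Note that $E^p_\Lambda$ is invariant under the translations $f\mapsto f(\cdot+u)$, $u\ge0$.

\begin{lemma}\label{le:packet}
For each $t\in(0,\infty)\setminus G$ there is $f\in E^p_\Lambda$ such that $|f|\gtrsim1$ on $[t-2\ell(t),t]\cap(0,\infty)$ and
\[
|f(s)|\lesssim(1+|s-t|/\ell(t))^{-9/8}\qquad(s>0).
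\]
\end{lemma}

\begin{proof}
Rescale so that $\Omega(t)=1$, and let $N_*$ be a large absolute constant.

Suppose first that $N\ge N_*$; in this case the hypothesis $t\notin G$ is not used. Fix a nonzero, even, smooth $\phi\ge0$ supported in $\{1/4\le|y|\le1/2\}$. Define $\chi$ and $g$ by
\[
\hat\chi(y)=\phi(y)e^{-iyt},\qquad\hat g(y)=\frac{\hat\chi(y)}{B(iy)\Psi'(-iy)} .
\]
Then $\chi=g*\alpha$, and $\chi(s)\gtrsim1$ for $|s-t|\le2$. Also $\overline{g(u)}=\cB m(t-u)$ for a fixed smooth $m$ with the same support as $\phi$. On this support, for $u\ge0$,
\[
\tau(y)-(t-u)\ge T(1/2)-T(1)-2+u\gtrsim N+u\gtrsim|y\tau'(y)| .
\]
By Lemma~\ref{le:osc}(ii), $|g(u)|\lesssim(N+u)^{-4}$ for $u\ge0$. Lemma~\ref{le:alpha} gives $|\alpha(s)|\lesssim N^{5/8}(1+|s-t|)^{-9/8}$, and therefore
\[
|g_+*\alpha(s)|\lesssim N^{-5/4}(1+|s-t|)^{-9/8}.
\]
The function $f=\chi-g_+*\alpha=\int_0^\infty g(-u)\alpha(\cdot+u)\,du$ belongs to $E^p_\Lambda$. It has the required properties if $N_*$ is large enough. This fixes $N_*$.

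Suppose now that $N<N_*$, and let $\eps=1/(2N_*)$. If $N(\eps)\ge N_*$, we apply the first case at the point $t'=T(\eps)$. By \eqref{eq:N}, $0<t'-t\lesssim1$, and it suffices to translate the resulting function by $t'-t$.

There remains the case $N<N_*$, $N(\eps)<N_*$. Let $k$ be the first index with $\lambda_k\ge\eps$. Then $N(\eps)\ge a_k/\eps+(\eps/b_k)^3$, so $2a_k<1$ and $b_k\gtrsim1$. Since $t\notin G$, we must have $b_k\le2$. Put $t'=t_k+1/b_k+2$. By \eqref{eq:tau}, $0<t'-t\lesssim1$. For $s\in[t'-2,t']$, \eqref{eq:zeta} and \eqref{eq:zetab} give $\zeta_k(s)\asymp1$, and then \eqref{eq:VW} gives $V_k(s)\gtrsim1$. By Lemma~\ref{le:lower}, $\alpha_{k,1}\gtrsim1$ on $[t'-2,t']$. Finally $N_k(1)\le N_*$ and $|T_k(1)-t|\le2a_k<1$. In view of \eqref{eq:alphak}, we may take $f=\alpha_{k,1}(\cdot+t'-t)$.
\end{proof}

The next proposition gathers what has been proved so far.

\begin{proposition}\label{pr:cells}
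(i) For each $f\in E_\Lambda$ there are numbers $c_S\ge0$, indexed by the cells, such that
\[
|f|\le\sum_Sc_Sw_S\one_S,\qquad\|(c_S)\|_{\ell^p}\lesssim\|f\|_p .
\]

(ii) For each cell $S$ there are $g_S\in E^p_\Lambda$ and an interval $J_S$ such that $|g_S|\gtrsim w_S$ on $S$ and
\[
|g_S(s)|\lesssim|J_S|^{-1/p}\big(1+\dist(s,J_S)/|J_S|\big)^{-9/8}\qquad(s>0).
\]
No point belongs to more than three of the intervals $J_S$.
\end{proposition}

\begin{proof}
(i) For $S=I_i\setminus G$, take $c_S=|I_i|^{1/p}\sup_{I_i}|f|$ and use Theorem~\ref{th:PP}. On $G_k$ we write $f=f_k+(f-f_k)$. The first term will be controlled by the cells of the third kind, and the second term by the cell $G_k$.

Let $F_j^p=\int_0^\infty|f(s)|^p\Delta(2^{-j}\Omega(s))^8ds$, so that $\|(F_j)\|_{\ell^p}\lesssim\|f\|_p$. For a gap $k$, let $Z_k$ be the set of those $j$ for which $[2^j,2^{j+1})$ meets $(b_k/2,\lambda_k)$. By \eqref{eq:sep}, the sets $Z_k$ are disjoint. If $t\ge t_k+1/b_k$ and $2^j\le\zeta_k(t)<2^{j+1}$, then $j\in Z_k$ by \eqref{eq:zetab}, and Lemma~\ref{le:upper} gives
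\begin{equation}\label{eq:fk}
|f_k(t)|\le CF_jW_k(t).
\end{equation}
By \eqref{eq:ends} this applies on $G_k$, and we take $c_S=CF_j$ for the cells of the third kind.

For $k=1$ we have $f=f_k$. For a gap $k\ge2$ and $S=G_k$, take $c_S=a_k^{-1/p}\sup_{G_k}|f-f_k|$. By Lemma~\ref{le:newman}, differentiation has norm at most $11a_k$ on the span of $\{e^{-\lambda_nt}:n<k\}$, equipped with the supremum norm of a right half-line. Exponentiating, and using $t_k^*-t_k\le1/a_k$, we get
\[
\sup_{t\ge t_k}|f-f_k|\le e^{11}\sup_{t\ge t_k^*}|f-f_k| .
\]
For $t\ge t_k^*$ we have $W_k(t)\lesssim a_k^{1/p}$, by \eqref{eq:VW} and \eqref{eq:ends}. With \eqref{eq:fk}, this yields
\[
c_S\lesssim\max_{j\in Z_k}F_j+a_k^{-1/p}\sup_{t\ge t_k^*}|f| .
\]
The first terms have $\ell^p$ norm $O(\|f\|_p)$, because the $Z_k$ are disjoint. For the second terms, summing over the gaps $k\ge2$,
\[
\sum_k\frac1{a_k}\sup_{t\ge t_k^*}|f|^p\le\sum_i\sup_{I_i}|f|^p\sum_{k:\,t_k^*<s_{i+1}}\frac1{a_k}\le6\sum_i|I_i|\sup_{I_i}|f|^p .
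\]
Indeed, in the inner sum $1/a_k=2\ell(t_k^*)\le4|I_i|$, and consecutive terms differ by a factor at least $4$. Theorem~\ref{th:PP} completes the proof of (i).

(ii) For $S=I_i\setminus G$, let $t=\max(\overline{I_i}\setminus G)$ and $J_S=I_i$. For $S=G_k$, let $t=t_k^*$, and let $J_S$ be the interval $I_i$ containing $t$; by \eqref{eq:sep}, different gaps give different intervals. In both cases $t\notin G$, $S\subset[t-2\ell(t),t]$, $|J_S|\asymp\ell(t)$ and $w_S\asymp\ell(t)^{-1/p}$. We take $g_S=\ell(t)^{-1/p}f$, with $f$ given by Lemma~\ref{le:packet}.

For the cell of the third kind with indices $k,j$, put $\xi=2^j$ and
\[
g_S=\xi^{1/p}(\xi/b_k)^{3/2-3/p}\alpha_{k,\xi},\qquad J_S=(T(2\xi),T(\xi)).
\]
These intervals are disjoint, since $j$ determines $k$, and $|J_S|\asymp N(\xi)/\xi$. The lower bound is Lemma~\ref{le:lower}. The upper bound follows from \eqref{eq:alphak} and \eqref{eq:Nk}.
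\end{proof}

We can now prove the main result. The numbers $\nu_S$ are those of Definition~\ref{de:cells}.

\begin{theorem}\label{th:main}
Let $\Lambda$ be any increasing sequence of positive numbers with $\sum1/\lambda_n<\infty$. Let $1\le p,q<\infty$ and $1/\rho=\max(1/q-1/p,0)$. Then, for every positive Borel measure $\nu$ on $(0,\infty)$,
\[
\|\iota_\nu\|\asymp\|(\nu_S)_S\|_{\ell^\rho}.
\]
The constants are absolute if $p\le q$, and depend only on $p$ if $q<p$. In particular, $\mu$ is $(p,q)$-embedding if and only if $(\nu_S)_S\in\ell^\rho$.
\end{theorem}

\begin{proof}
Each point lies in at most two cells. By Proposition~\ref{pr:cells}(i) and H\"older's inequality,
\[
\|f\|_{L^q(\nu)}\le2\|(c_S\nu_S)\|_{\ell^q}\le2\|(c_S)\|_{\ell^p}\|(\nu_S)\|_{\ell^\rho}\lesssim\|f\|_p\|(\nu_S)\|_{\ell^\rho}.
\]
Conversely, $\|g_S\|_p\lesssim1$, so $\nu_S\lesssim\|g_S\|_{L^q(\nu)}\lesssim\|\iota_\nu\|$. This settles the case $p\le q$.

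Let $q<p$, and let $(c_S)$ be nonnegative and finitely supported. Denote by $\mathcal M$ the Hardy--Littlewood maximal operator, and by $p'$ the conjugate exponent of $p$. For $0\le h\in L^{p'}$,
\[
\int h\sum_Sc_S|g_S|\lesssim\int\mathcal Mh\sum_Sc_S|J_S|^{-1/p}\one_{J_S}\le C_p\|h\|_{p'}\|(c_S)\|_{\ell^p}.
\]
Hence $\|\sum\pm c_Sg_S\|_p\le C_p\|(c_S)\|_{\ell^p}$ for every choice of signs. The average of $|\sum\pm c_Sg_S|^q$ over all signs is at least $\max_S|c_Sg_S|^q$, by convexity. It follows that
\[
\|(c_S\nu_S)\|_{\ell^q}\lesssim\big\|\max_S|c_Sg_S|\big\|_{L^q(\nu)}\le C_p\|\iota_\nu\|\,\|(c_S)\|_{\ell^p}.
\]
Taking the supremum over $(c_S)$ gives $\|(\nu_S)\|_{\ell^\rho}\le C_p\|\iota_\nu\|$.
\end{proof}

\begin{corollary}\label{co:point}
(i) Up to absolute constants, the norm of the evaluation at $t$ on $E^p_\Lambda$ is $\Omega(t)^{1/p}$ if $t\notin G$, and $a_k^{1/p}+W_k(t)$ if $t\in G_k$.

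(ii) A $p$-embedding measure is $p_1$-embedding for all $p_1>p$.
\end{corollary}

\begin{proof}
For (i), take $\nu=\delta_t$. For (ii), note that $w_S^p$ does not depend on $p$ for the first two kinds of cells. For the third kind, $W_k^p=b_k^3\zeta^{-2}\big((\zeta/b_k)^{3/2}V_k\big)^p$ decreases with $p$, by \eqref{eq:VW}.
\end{proof}

\section{Compactness and essential norm}

The essential norm is obtained by localizing near $x=1$, as in \cite[Theorem~3.5]{cft11}. Limits over $S$ refer to any enumeration of the cells.

\begin{theorem}
If $\mu$ is $(p,q)$-embedding, then the essential norm of $\iota_\nu:E^p_\Lambda\to L^q(\nu)$ satisfies $\|\iota_\nu\|_e\asymp\limsup_S\nu_S$. Thus the embedding $M^p_\Lambda\subset L^q(\mu)$ is compact if and only if $\nu_S\to0$, which is automatic when $q<p$.
\end{theorem}

\begin{proof}
Let $\Pi_\eps$ be multiplication by $\one_{(0,\eps)}$ in $L^q(\nu)$. By \cite[Lemma~3.1]{cft11}, every bounded sequence in $M^1_\Lambda$, and hence in $M^p_\Lambda$, has a subsequence converging uniformly on compact subsets of $[0,1)$. Therefore $(I-\Pi_\eps)\iota_\nu$ is compact. On the other hand, $\Pi_\eps\to0$ strongly, so $\|\Pi_\eps A\|\to0$ for every compact operator $A$. These two facts give $\|\iota_\nu\|_e=\lim_{\eps\to0}\|\Pi_\eps\iota_\nu\|$.

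Now apply Theorem~\ref{th:main} to the restriction of $\nu$ to $(0,\eps)$. This interval contains all but finitely many cells, and it misses any given cell when $\eps$ is small. The result follows.
\end{proof}

\section{Sublinear measures and lacunary sequences}

From here on, constants may depend on $\Lambda$, $p$, $q$ and $\mu$. Sublinearity of $\mu$ means that $\nu((0,t))\lesssim t$. Quasilacunarity of $\Lambda$ amounts to a uniform bound on the number of exponents in the intervals $[\xi,2\xi]$. The first corollary shows that this hypothesis of \cite[Theorem~5.5]{cft11} cannot be weakened at all.

\begin{corollary}
For any $p$, all sublinear measures are $p$-embedding if and only if $\Lambda$ is quasilacunary.
\end{corollary}

\begin{proof}
If $\Lambda$ is quasilacunary, then $T(\xi)\asymp1/\xi$, so $s_{i+1}\lesssim|I_i|$. A sublinear measure then satisfies $\nu(I_i)\lesssim|I_i|$, and Theorem~\ref{th:PP} applies.

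Otherwise $\lambda_nT(\lambda_n)$ is unbounded. Choose points $u_j=T(\lambda_{n_j})$ with $u_j\Omega(u_j)\ge4^j$. They lie outside $G$, because no interval $(2a_k,b_k/2)$ contains an exponent. The finite measure $\nu=\sum_{j\ge1}2^{-j}u_j\delta_{u_j}$ satisfies $\nu((0,t))\le t$. But for $q=p$ the cell containing $u_j$ has $\nu_S^p\ge2^j$.
\end{proof}

Gaillard and Lef\`evre \cite{gl18} proved the next statement when $p=1$, and when the ratios $\lambda_{n+1}/\lambda_n$ are bounded. In the remaining cases they obtained the embedding for exponents strictly larger than $p$.

\begin{corollary}
If $\inf_n\lambda_{n+1}/\lambda_n>1$, then $\mu$ is $p$-embedding if and only if $\sup_n\lambda_n\int x^{p\lambda_n}\,d\mu<\infty$.
\end{corollary}

\begin{proof}
Necessity follows by testing on monomials. Conversely, the condition implies $\nu((0,A/\lambda_n])\le C_A/\lambda_n$ for each $A>0$. By lacunarity, $T(\xi)\asymp1/\xi$, $b_k\asymp\lambda_k$, and $a_k\asymp\lambda_{k-1}$ for $k\ge2$. Hence each $t\notin G$ satisfies $\Omega(t)\asymp\lambda_n$ for some $n$. This bounds $\nu_S$ for the first two kinds of cells.

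On $G_k$ we have $\zeta=\zeta_k(t)\asymp\lambda_k$. The terms with $n>k$ in the first sum of \eqref{eq:zeta} add up to $O(1/\lambda_k)$, so $(\lambda_k-\zeta)t\lesssim1$. In the definition of $V_k$, the product over $n>k$ is bounded. Keeping only the term $n=k$ of the sum, we get $V_k(t)\lesssim e^{-\zeta t}\lesssim e^{-\lambda_kt}$. Thus $W_k(t)^p\lesssim\lambda_ke^{-p\lambda_kt}$, which bounds $\nu_S$ for the third kind.
\end{proof}

\section{Bounded ratios and the sequence $\lambda_n=n^2$}

When $\Lambda$ has no large gaps, the weights $W_k$ disappear from the criterion.

\begin{corollary}\label{co:ratios}
Suppose that $\sup_n\lambda_{n+1}/\lambda_n<\infty$. Then $\mu$ is $(p,q)$-embedding if and only if
\[
\big(|I_i|^{-1/p}\nu(I_i)^{1/q}\big)_{i\le0}\in\ell^\rho .
\]
In particular, the $p$-embedding measures are the same for all $p$. They are characterized by
\[
\sup_{\xi\ge1}\ \xi\,\nu\big([T(\xi),T(\xi)+1/\xi]\big)<\infty .
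\]
Moreover, the evaluation at $t$ has norm $\asymp\Omega(t)^{1/p}$ as $t\to0$.
\end{corollary}

\begin{proof}
Theorem~\ref{th:PP} gives $\sup_{t\ge s_1}|f(t)|\lesssim\|f\|_p$. Since $\nu$ is finite, the same theorem and H\"older's inequality prove sufficiency.

For a gap $k\ge2$ we have $b_k\le\lambda_k\lesssim\lambda_{k-1}\le a_k$. So $\Omega\asymp a_k$ on $G_k$, and by \eqref{eq:ends} $G_k$ meets a bounded number of intervals $I_i$, all of length $\asymp1/a_k$. By \eqref{eq:sep}, each $I_i$ meets at most one $G_k$. Also, $G_1$ meets only finitely many $I_i$ with $i\le0$. Necessity thus follows from Theorem~\ref{th:main}, using the first two kinds of cells.

The second form of the condition holds because $[t,t+\ell(t)]\subset I_i\cup I_{i+1}$ for $t\in I_i$. The last assertion follows from Theorem~\ref{th:PP} and Corollary~\ref{co:point}.
\end{proof}

\begin{corollary}
Let $\lambda_n\asymp n^\gamma$ with $\gamma>1$, and put $\gamma'=\gamma/(\gamma-1)$. Then, for any $p$, the measure $\mu$ is $p$-embedding if and only if
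\[
\mu\big([1-\eps,\,1-\eps+\eps^{\gamma'}]\big)=O(\eps^{\gamma'})\qquad(\eps\to0).
\]
The evaluation at $x$ has norm $\asymp(1-x)^{-\gamma'/p}$ on $M^p_\Lambda$ as $x\to1$.
\end{corollary}

\begin{proof}
Comparison with an integral gives $T(\xi)\asymp\xi^{-1/\gamma'}$ for $\xi\ge1$. Hence $\ell(t)\asymp t^{\gamma'}$ for $t\le1$. Since $x\mapsto\log(1/x)$ is bi-Lipschitz near $1$, the result follows from Corollary~\ref{co:ratios}.
\end{proof}

For $\lambda_n=n^2$, the $1$-embedding measures are therefore exactly those with $\mu([1-\eps,1-\eps+\eps^2])=O(\eps^2)$. This closes the gap between the necessary and the sufficient conditions of \cite[Section~7]{cft11}.

\end{document}
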